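\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Brownian motion in Minkowski normed spaces\\ as a strong solution from time zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

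\begin{document}
\maketitle

\begin{abstract}
Ohta, Rehmeier and Suzuki constructed Brownian motion in a Minkowski normed space as a weak solution to a singular McKean--Vlasov equation, and showed that it is strong after every strictly positive time. We treat the initial time, at which the process sits on the singularity of the coefficients. For every norm and every dimension $d\ge2$, we construct a rectangular square root of the diffusion matrix for which the equation has a pathwise unique strong solution from time zero. For the symmetric square root, which appears in the original equation, the answer depends on the norm, and we give a criterion in terms of Lyapunov exponents. It yields strong solutions from time zero for all Randers norms if $d\ge5$, and for small deformations of the Euclidean norm in all dimensions, including the plane. On the other hand, for every $d\ge2$ there are smooth symmetric norms, arbitrarily $C^2$-close to the Euclidean one, for which the original equation has no strong solution with the heat kernel as its marginals.
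\end{abstract}

\section{Introduction}

\subsection{Framework and goal}

Standard Brownian motion started at $z$ has the heat kernel as its marginal densities, and it is trivially a function of the noise driving its equation $\dd X_t=\dd W_t$. The first property was extended to Minkowski normed spaces by Ohta, Rehmeier and Suzuki \cite{ORS}. This paper is about the second.

\paragraph{Brownian motion in Minkowski normed spaces.}
Let $\|\cdot\|$ be a possibly asymmetric norm on $\R^d$, let $Q:=\|\cdot\|^2/2$, and let $Q^*$ be the Legendre dual of $Q$. The Finsler heat equation $\partial_tu=\frac12\divv(\nabla Q^*(\nabla u))$ has the fundamental solution
\[
f^z_Q(t,x)=c_Q\,t^{-d/2}\exp\bigl(-Q(z-x)/t\bigr),
\]
see \cite{OS}. The associated McKean--Vlasov equation is
\begin{equation}\label{eq:MV}
\left\{
\begin{aligned}
\dd X_t&=\tfrac12\divv\bigl(D^2Q^*(\nabla u)\bigr)(t,X_t)\,\dd t+\sigma\bigl(\nabla u(t,X_t)\bigr)\,\dd W_t,\\
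\mathcal L(X_t)&=u(t,x)\,\dd x,\ \forall t>0,\qquad X_0=z,
\end{aligned}
\right.
\end{equation}
with $\sigma=\sqrt{D^2Q^*}$. According to \cite[Theorem 1]{ORS}, under the hypotheses recalled below, \eqref{eq:MV} has a weak solution $X^z$ with $u=f^z_Q$, unique in law among solutions with these marginals. The path laws form a nonlinear Markov process, and $X^z$ is strong after every time $s>0$: its path after time $s$ is a function of $X^z_s$ and the later increments of $W$. This process is called \emph{Brownian motion in $(\R^d,\|\cdot\|)$}.

\paragraph{Goal.}
The restriction to $s>0$ leaves open whether $X^z$ is a function of $W$, and it is pointed out in \cite{ORS} that the proof does not reach $s=0$. Indeed, the process starts at the point where the diffusion matrix is discontinuous and the drift has the critical size $|x-z|^{-1}$. Our goal is to remove this restriction where possible, and to show that it cannot always be removed.

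\subsection{Main results}

\paragraph{Setting.}
Throughout, $d\ge2$ and $Q$ satisfies the hypotheses of \cite{ORS}:
\begin{enumerate}
\item[(H1)] $Q$ is positively $2$-homogeneous;
\item[(H2)] $Q\in C^1(\R^d)\cap C^3(\R^d\setminus\{0\})$;
\item[(H3)] the eigenvalues of $D^2Q(x)$, $x\ne0$, lie between two positive constants.
\end{enumerate}
By a \emph{root} we mean a positively $0$-homogeneous $C^1$-map $\sigma:\R^d\setminus\{0\}\to\R^{d\times N}$ with $\sigma\sigma^T=D^2Q^*$; then $W$ is $N$-dimensional. We call $\sqrt{D^2Q^*}$ the \emph{symmetric root}. Since $\nabla f^z_Q(t,x)$ is a positive multiple of $\nabla Q(z-x)$, for $u=f^z_Q$ the SDE in \eqref{eq:MV} reads
\begin{equation}\label{eq:X}
\dd X_t=\tfrac12\divv\bigl(D^2Q^*(\nabla Q(z-\cdot))\bigr)(X_t)\,\dd t+\sigma\bigl(\nabla Q(z-X_t)\bigr)\,\dd W_t,\quad X_0=z.
\end{equation}
At the point $z$, the drift is defined as $0$ and the diffusion coefficient as $(I,0)$. The martingale problem does not depend on the root. Hence $X^z$, on a suitable stochastic basis, solves \eqref{eq:X} for every root. Our statements concern all solutions to \eqref{eq:X}, with no condition on their marginals.

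\paragraph{Strong solutions from time zero.}
The first result holds for all norms.

\begin{theorem}[see Section \ref{sect:root}]\label{thm:root}
For every $Q$ there is a root $\sigma$, with $N=4d-1$, such that for every $z\in\R^d$ equation \eqref{eq:X} has a pathwise unique strong solution on $[0,\infty)$. This solution solves \eqref{eq:MV} with $u=f^z_Q$ and has the path law of $X^z$.
\end{theorem}

For the symmetric root, we attach to $Q$ two numbers $\lambda_-(Q)\le\lambda_+(Q)$ (Definition \ref{def:exp}). They bound from below and from above the exponential rate at which infinitesimally close solutions separate, relative to their distance from $z$.

\begin{theorem}[see Section \ref{sect:criterion}]\label{thm:criterion}
Let $\sigma$ be the symmetric root and $z\in\R^d$.
\begin{enumerate}[(i)]
\item If $\lambda_+(Q)<0$, then solutions to \eqref{eq:X} are pathwise unique, and $X^z$ is a strong solution on $[0,\infty)$.
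\item If $\lambda_-(Q)>0$, then for every weak solution to \eqref{eq:X} and every $t>0$, the conditional law of $X_t$ given $W$ a.s.\ has no atoms. In particular, \eqref{eq:X} has no strong solution, and pathwise uniqueness fails.
\end{enumerate}
Both conditions are stable under $C^3$-small perturbations of $Q$.
\end{theorem}

Both alternatives occur in every dimension.

\begin{theorem}[see Sections \ref{sect:counter} and \ref{sect:examples}]\label{thm:examples}\
\begin{enumerate}[(i)]
\item We have $\lambda_+(Q)<0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $d\ge3$ and $Q$ is sufficiently $C^3$-close to $|\cdot|^2/2$;
\item $d\ge3$ and $\|x\|=|x|+a\cdot x$ with $|a|<1$ and $|a|\le\frac{2(d-2)}{d+1}$; for $d\ge5$, this covers all Randers norms;
\item $d=2$ and $Q=Q_\eps$ with $\eps>0$ small, where $Q_\eps\to|\cdot|^2/2$ in $C^3$ as $\eps\downarrow0$ and, for some $m>0$, $\eps^{-m}D^3Q_\eps$ converges uniformly on the unit circle to a limit that is not identically zero.
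\end{enumerate}
\item For every $d\ge2$ and $\eps\in(0,1)$ there is a smooth symmetric norm with
\[
(1-\eps)I\le D^2Q\le(1+\eps)I\qquad\text{and}\qquad\lambda_-(Q)>0.
\]
\end{enumerate}
\end{theorem}

Case (c) includes the planar Randers norms with small $|a|$.

\paragraph{Outline of the proofs.}
In the variable $Y=\nabla Q(z-X)$ the drift disappears. By scaling, the behavior of two solutions near $t=0$ is governed by the long-time behavior of two solutions started away from the singularity.

\smallskip
\emph{Uniqueness.} A negative exponent makes nearby solutions approach each other. To bring two arbitrary solutions close, we use a control argument; for the symmetric root it rests on a mapping degree. For Theorem \ref{thm:root}, we separate the radial from the angular noise and let part of the latter rotate rapidly.

\smallskip
\emph{Non-uniqueness.} Small rapid oscillations of $Q^*$ act on the linearized equation like an additional independent noise. In the plane, we concentrate this noise on two nearby lines and let $D^2Q^*$ vary between them, so that tangent vectors are stretched on average. For $d\ge3$, we place the planar example around a subspace of codimension two.

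\paragraph{Conclusion.}
Brownian motion in any Minkowski normed space can be realized as a strong solution from time zero. With the symmetric root, however, the restriction to positive times in \cite[Theorem 1]{ORS} cannot be dropped in general, in any dimension $d\ge2$. We do not decide the remaining case $\lambda_-\le0\le\lambda_+$, nor whether $N=d$ can be achieved in Theorem \ref{thm:root}.

\paragraph{Literature comparison.}
Strong solutions for critically singular diffusion coefficients were constructed by Krylov \cite{Kr}, Boutiah--Kinzebulatov \cite{BK} and Luo--Zhao \cite{LZ}, under a small Morrey norm or form bound of the gradient of the diffusion coefficient. These results already give strong existence in case (a), which we list for completeness. They do not apply to a non-Euclidean plane, where this gradient is not locally square integrable.

The classical Krylov--Zvonkin example of a $0$-homogeneous equation without strong solution (see \cite{BK}) has an odd coefficient, as in Tanaka's equation. This mechanism is not available for a positive definite root. The closest precedent for our negative result is due to Luo and Zhao \cite{LZ}, who use self-similarity, a positive Lyapunov exponent and random SRB theory to exclude strong solutions for a time-dependent drift with additive noise. In our problem the equation is autonomous and reversible, and all its coefficients are dictated by one convex function.

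The principle that Lyapunov exponents govern the two-point motion comes from the theory of smooth stochastic flows; see Le Jan \cite{LJ}, Baxendale--Stroock \cite{BS} and Baxendale \cite{Ba}. Scaling was used to prove pathwise uniqueness at a singular point by Bass, Burdzy and Chen \cite{BBC}. That a change of the driving noise can restore strong solvability is familiar from \'Emery and Schachermayer \cite{ES}. The dual variable is the one used for mirror Langevin diffusions \cite{ZPFP}, and Lemma \ref{lem:osc} uses the perturbed test function method \cite{PSV}.

\paragraph{Organization.}
Section \ref{sect:dual} introduces the dual equation and its exponents. Theorems \ref{thm:criterion} and \ref{thm:root} are proved in Sections \ref{sect:criterion} and \ref{sect:root}, respectively. Section \ref{sect:counter} constructs the norms of Theorem \ref{thm:examples}(ii), and Section \ref{sect:examples} treats the examples of Theorem \ref{thm:examples}(i).

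\subsection{Notation}

We write $\R^d_*:=\R^d\setminus\{0\}$, $\Sph^{d-1}$ for the Euclidean unit sphere, $e_k$ for the standard basis vectors, $\partial_v$ for the derivative in direction $v$, and $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms. Homogeneous means positively homogeneous. A homogeneous function is \emph{smooth} if it is $C^\infty$ on $\R^d_*$, and its $C^k$-norm is the supremum over $\Sph^{d-1}$ of its derivatives up to order $k$. The constants $c,C>0$ may change from line to line. We set
\[
H:=Q^*,\qquad F:=\sqrt{2H},\qquad P:=D^2H,\qquad G:=P^{-1},\qquad L:=\tfrac12\tr(GD^2).
\]
The Legendre transform preserves (H1)--(H3), smoothness and evenness, so we may prescribe $H$ instead of $Q$. Recall that $\nabla H=(\nabla Q)^{-1}$, $G(\nabla Q(x))=D^2Q(x)$ and $G\nabla F=y/F$.

\section{The dual equation and its Lyapunov exponents}\label{sect:dual}

\subsection{Removing the drift}

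For a root $\sigma$, put $S:=G\sigma$ and $q:=S^T\nabla F$. Then $SS^T=G$ and $|q|=1$. For the symmetric root, $S=P^{-1/2}$. We consider
\begin{equation}\label{eq:Y}
\dd Y_t=S(Y_t)\,\dd W_t .
\end{equation}
The Bessel property in the next lemma was discovered in \cite{ORS}.

\begin{lemma}[Dual equation]\label{lem:dual}
For each initial point in $\R^d_*$, \eqref{eq:Y} has a pathwise unique strong solution. If $X$ solves \eqref{eq:X}, then $Y:=\nabla Q(z-X)$ solves \eqref{eq:Y} with $Y_0=0$ and $-W$ in place of $W$. In both cases, a.s.\ $Y_t\neq0$ for all $t>0$, and $F(Y)$ is a $d$-dimensional Bessel process:
\begin{equation}\label{eq:Bessel}
\dd F(Y_t)=q(Y_t)\cdot\dd W_t+\frac{d-1}{2F(Y_t)}\,\dd t .
\end{equation}
\end{lemma}

\begin{proof}
The map $S$ is bounded and locally Lipschitz on $\R^d_*$. Since $L(F^2)=d$ and $|q|=1$, \eqref{eq:Bessel} holds until $Y$ hits $0$. As $d\ge2$, this never happens.

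Next, let $X$ solve \eqref{eq:X}. Away from $z$, its generator is $\frac12\divv(D^2Q(z-\cdot)^{-1}\nabla)$, which annihilates the components of $\nabla Q(z-\cdot)$. Thus It\^o's formula gives $\dd Y=-S(Y)\,\dd W$ as long as $Y\ne0$. By the occupation times formula, $X$ spends zero time at $z$, so $Y_s\neq0$ a.s.\ for a.e.\ $s>0$. Apply the first part after such times $s$, and let $s\downarrow0$.
\end{proof}

We ignore the sign of $W$ from now on. Since $X=z-\nabla H(Y)$, it suffices to study $Y$. A pair $(Y,\widetilde Y)$ of solutions to \eqref{eq:Y} with the same $W$ is called the \emph{two-point motion}. On $\R^d_*\times\R^d_*$ it is a Markov process with Brownian scaling, and it depends continuously in probability on its initial value.

A \emph{control} is a piecewise continuous map $h:[0,1]\to\R^N$. It \emph{steers} a pair to the endpoint of the solution to $\dot y=S(y)h$, $\dot{\tilde y}=S(\tilde y)h$, provided that both trajectories avoid $0$. We use the following standard fact.

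\begin{lemma}[Steering]\label{lem:support}
If a pair can be steered into an open set, then at some fixed time the two-point motion started at this pair lies in that set with positive probability. The same holds for any driftless SDE with locally Lipschitz coefficients on an open set, killed on leaving it.
\end{lemma}

\begin{proof}
Adding the drift $\tau^{-1}h(t/\tau)$ to $W$ on $[0,\tau]$ is an equivalent change of measure. By Gr\"onwall's lemma, the resulting solution, rescaled to the time interval $[0,1]$, converges in probability to the controlled trajectory as $\tau\downarrow0$.
\end{proof}

\subsection{Linearized equation}

Equation \eqref{eq:Y} together with its linearization $\dd v_t=\partial_{v_t}S(Y_t)\,\dd W_t$ has the generator
\[
\cG V(y,v):=\frac12\sum_{k=1}^N\frac{\dd^2}{\dd r^2}\Big|_{r=0}V\bigl(y+rS(y)e_k,\;v+r\,\partial_vS(y)e_k\bigr).
\]
Put $\cA:=F^2\cG$, and let $\cV$ be the set of functions on $\R^d_*\times\R^d_*$ of the form
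\[
V(y,v)=\log\frac{|v|}{|y|}+\psi\Bigl(\frac y{|y|},\frac v{|v|}\Bigr),\qquad\psi\in C^2(\Sph^{d-1}\times\Sph^{d-1}).
\]
For $V\in\cV$, the function $\cA V$ is continuous and $0$-homogeneous in each variable. By \eqref{eq:Bessel},
\begin{equation}\label{eq:logF}
\cA\log F=\frac{d-2}2 .
\end{equation}

\begin{definition}[Lyapunov exponents]\label{def:exp}
For the symmetric root, we set
\[
\lambda_-(Q):=\sup_{V\in\cV}\min\cA V,\qquad\lambda_+(Q):=\inf_{V\in\cV}\max\cA V .
\]
\end{definition}

Evaluating at a maximum point of the difference of two elements of $\cV$ shows $\lambda_-\le\lambda_+$. For fixed $V$, the function $\cA V$ depends continuously on $Q\in C^3$ in the supremum norm. This proves the last assertion of Theorem \ref{thm:criterion}.

\begin{lemma}[Relative distance]\label{lem:Theta}
Let $V\in\cV$, and start the two-point motion at distinct points of $\R^d_*$. Put $\Theta_t:=V(Y_t,\widetilde Y_t-Y_t)$ and $A_t:=\int_0^tF(Y_r)^{-2}\,\dd r$. Then the two points never meet, $A_\infty=\infty$, and
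\[
\dd\Theta_t=\beta(Y_t,\widetilde Y_t)\,\dd A_t+\dd M_t,\qquad|\beta|\le C,\qquad\dd[M]_t\le C\,\dd A_t,
\]
with a local martingale $M$. Moreover, $\beta(y,y+v)-\cA V(y,v)\to0$ uniformly as $|v|/|y|\to0$.
\end{lemma}

\begin{proof}
We have $|D_y^jD_v^kV|\le C|y|^{-j}|v|^{-k}$ for $1\le j+k\le2$. Since $S$ is $C^1$ and $0$-homogeneous, $S(y+v)-S(y)$ is always bounded by $C|v|/|y|$, and it equals $\partial_vS(y)+o(|v|/|y|)$. It\^o's formula gives the claims on $\beta$ and $M$ up to the meeting time. Since $A_t<\infty$, $\Theta$ cannot reach $-\infty$ in finite time. Finally, on $\{A_\infty<\infty\}$ the process $\log F(Y_t)$ would converge by \eqref{eq:Bessel}, which forces $A_\infty=\infty$.
\end{proof}

\subsection{Averaging}

In this subsection $Q$ is smooth and $\sigma$ is the symmetric root. For later use, we allow for an additional operator
\begin{equation}\label{eq:vertical}
\cK V(y,v)=\sum_jD_v^2V\bigl[B_j(y)v,B_j(y)v\bigr]
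\end{equation}
with finitely many smooth $(-1)$-homogeneous matrix fields $B_j$. Define $\lambda_\pm(Q,\cK)$ as above, with $\cA_\cK:=F^2(\cG+\cK)$ in place of $\cA$. By homogeneity, the diffusion generated by $\cA_\cK$ projects to a diffusion with smooth coefficients on $\Sph^{d-1}\times\Sph^{d-1}$. The next lemma is a form of the Furstenberg--Khasminskii formula.

\begin{lemma}[Invariant measures]\label{lem:average}
For every $V\in\cV$,
\[
\lambda_-(Q,\cK)=\min_\pi\int\cA_\cK V\,\dd\pi,\qquad\lambda_+(Q,\cK)=\max_\pi\int\cA_\cK V\,\dd\pi,
\]
where $\pi$ ranges over the invariant probability measures of the projected diffusion. The first marginal of each $\pi$ is the probability measure $\nu$ on $\Sph^{d-1}$ with density proportional to $F^{-d}\det P$. In particular,
\begin{equation}\label{eq:average}
\int\min_v\cA_\cK V\,\dd\nu\le\lambda_-(Q,\cK)\le\lambda_+(Q,\cK)\le\int\max_v\cA_\cK V\,\dd\nu .
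\end{equation}
\end{lemma}

\begin{proof}
By invariance, $\int\cA_\cK V\,\dd\pi$ does not depend on $V$, so it lies in $[\lambda_-,\lambda_+]$. For smooth $V$ and $f:=\cA_\cK V$, the function $\psi_T:=\int_0^T(1-t/T)e^{t\cA_\cK}f\,\dd t$ is smooth, and
\[
\cA_\cK(V+\psi_T)=\frac1T\int_0^Te^{t\cA_\cK}f\,\dd t .
\]
Start the diffusion at a minimum or maximum point of the right-hand side. Every limit point of its mean occupation measures as $T\to\infty$ is invariant. This proves the two formulas.

The matrix $(\det P)G$ is the cofactor matrix of a Hessian, hence divergence free. Thus $2(\det P)L\varphi=\divv((\det P)G\nabla\varphi)$. For $0$-homogeneous $\varphi$, the integral of this function over $\{1<F<2\}$ vanishes, because $\nabla F\cdot G\nabla\varphi=y\cdot\nabla\varphi/F=0$. In polar coordinates this reads $\int F^2L\varphi\,\dd\nu=0$. So $\nu$ is the unique invariant law of the elliptic operator $F^2L$ on $\Sph^{d-1}$.
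\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sect:criterion}

\subsection{Negative exponent}

Part (i) follows from the Yamada--Watanabe theorem and the next two results, applied with $\cD=\R^d_*\times\R^d_*$.

\begin{proposition}[Pathwise uniqueness]\label{prop:sync}
Let $\sigma$ be any root. Let $\cD\subset\R^d_*\times\R^d_*$ be a relatively closed cone which is invariant under the two-point motion, and which contains $(Y_t,\widetilde Y_t)$ for all $t>0$ whenever $Y_0=\widetilde Y_0=0$. Assume that
\begin{enumerate}[(a)]
\item there are $V\in\cV$ and $c,\delta>0$ such that $\cA V(y,\tilde y-y)\le-2c$ for all $(y,\tilde y)\in\cD$ with $0<|\tilde y-y|\le\delta|y|$;
\item every pair in $\cD$ can be steered to pairs with arbitrarily small $|\tilde y-y|/|y|$.
\end{enumerate}
Then solutions to \eqref{eq:X} are pathwise unique.
\end{proposition}

\begin{lemma}[Accessibility of the diagonal]\label{lem:access}
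For the symmetric root, every pair in $\R^d_*\times\R^d_*$ can be steered to pairs with arbitrarily small $|\tilde y-y|/|y|$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:sync}]
We first start the two-point motion in $\cD$, and set $\Theta:=-\infty$ on the diagonal. By Lemma \ref{lem:Theta}, there is $R>0$ such that $\beta\le-c$ while $\Theta\le-R$. For small $p>0$, the process $\exp(p\Theta_t+pcA_t/2)$ is then a nonnegative local supermartingale until $\Theta$ exceeds $-R$. Since $A_\infty=\infty$, we obtain for all $r\ge R$
\begin{equation}\label{eq:trap}
\Theta_0\le-2r\quad\Longrightarrow\quad\Pbb\bigl(\Theta_t<-r\ \forall t\ge0,\ \Theta_t\to-\infty\bigr)\ge1-e^{-pr}.
\end{equation}

The probability of $\{\inf_t\Theta_t<-2R\}$ is a lower semicontinuous, scale invariant function of the initial pair. It is positive by (b) and Lemma \ref{lem:support}, hence bounded away from zero on compact subsets of $\cD$. If $\max\{F(Y_0),F(\widetilde Y_0)\}=1$, then by the Bessel property $(Y_1,\widetilde Y_1)$ lies in a fixed compact subset of $\cD$ with probability at least $1/2$. So this function is bounded away from zero on all of $\cD$. By \eqref{eq:trap}, the same is true for $\Pbb(\Theta_t\to-\infty)$, and L\'evy's zero-one law shows that $\Theta_t\to-\infty$ a.s.

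Consequently, the lower semicontinuous functions $\Pbb(\inf_{t\le T}\Theta_t<-2r)$ increase to $1$ as $T\to\infty$. By Dini's argument, they do so uniformly on compact sets. Together with \eqref{eq:trap}, this shows that $\Theta_T\to-\infty$ in probability, uniformly over initial pairs in compact subsets of $\cD$.

Now let $Y_0=\widetilde Y_0=0$ and $t>0$. By the Bessel property, the pairs $\eps^{-1/2}(Y_\eps,\widetilde Y_\eps)$, $\eps>0$, are tight in $\cD$. Apply the Markov property at time $\eps$, scaling, and the previous paragraph with $T=t/\eps-1$. Letting $\eps\downarrow0$ gives $Y_t=\widetilde Y_t$ a.s.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:access}]
Let $\mathcal O$ consist of all positive multiples of pairs to which the given pair can be steered. The set $\mathcal O$ and its closure in $\R^d_*\times\R^d_*$ are invariant under steering. Put $\rho(y,\tilde y):=\log F(\tilde y)-\log F(y)$.

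\emph{Case 1: $\rho$ is unbounded on $\mathcal O$.} After exchanging the two points if necessary, there are $(y_n,\tilde y_n)\in\mathcal O$ converging to $(0,e)$ with $|e|=1$. Steer $y_n$ along a great circle to $|y_n|e$. The control has $L^1$-norm $O(|y_n|)$, so $\tilde y_n$ moves by $o(1)$. Then apply the constant control $rS(e)^{-1}e$ with $r>0$. The resulting pairs converge to $(re,(r+1)e)$, and $r$ is arbitrary.

\emph{Case 2: $\rho$ is bounded on $\mathcal O$.} Then the closure of $\mathcal O$ is compact modulo scaling, so $\rho$ attains its maximum and minimum there. At these points the derivative of $\rho$ along every control vanishes, i.e., $q(y)/F(y)=q(\tilde y)/F(\tilde y)$. Since $|q|=1$, both extrema are $0$. Hence $\rho=0$ on $\mathcal O$.

Write $y\sim\tilde y$ if $\rho$ vanishes on all pairs to which $(y,\tilde y)$ can be steered. It remains to show that $y\sim\tilde y$ implies $y=\tilde y$. For related points, a control which keeps one trajectory away from $0$ also does so for the other. Therefore $\sim$ is an equivalence relation and, since controls can be reversed, they map classes bijectively onto classes. Any point of $\R^d_*$ can be steered to any other, so all classes have the same cardinality $n$.

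Consider the $1$-homogeneous map $Z(y):=F(y)q(y)=S(y)^{-1}y$. Differentiating $\rho=0$ along controls gives $Z(y)=Z(\tilde y)$ for $y\sim\tilde y$. Differentiating once more gives
\[
DZ(y)S(y)=DZ(\tilde y)S(\tilde y).
\]
Thus the fiber of $Z$ over a nonzero regular value is a finite set which is a union of classes, and $\det DZ$ has constant sign on each class. Since $Z(y)\cdot y>0$, the degree of $Z$ is $1$. Hence $n$ is finite and divides $1$.
\end{proof}

\subsection{Positive exponent}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(ii)]
Choose $V\in\cV$ with $\min\cA V>0$. By Lemma \ref{lem:Theta}, there are $c,R>0$ such that $\beta\ge c$ while $\Theta\le-R$. For $p\in(0,1)$ and $\gamma:=p^2$, put
\[
U(y,\tilde y):=F(y)^\gamma\exp\bigl(-pV(y,\tilde y-y)\bigr),
\]
with $U:=\infty$ on the diagonal. Along the two-point motion, the drift of $U$ is at most
\[
\Bigl(\gamma\frac{d-2}2-p\beta+\frac12\bigl(\gamma+p\sqrt C\bigr)^2\Bigr)U\,\dd A_t .
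\]
Fix $p$ so small that this is negative while $\Theta\le-R$. Then the drift is always at most $CF(Y_t)^{\gamma-2}\,\dd t$.

Let $Y$ come from a weak solution to \eqref{eq:X}, and let $0<\eps<t$. Let $\widetilde Y^\eps$ solve \eqref{eq:Y} on $[\eps,\infty)$ with the same $W$, starting from a copy of $Y_\eps$ that is independent of $(Y,W)$. Since $F$ is Lipschitz, $U(y,\tilde y)\le CF(y)^{\gamma+p}|F(\tilde y)-F(y)|^{-p}$. The Bessel property therefore gives $\E U(Y_\eps,\widetilde Y^\eps_\eps)\le C\eps^{\gamma/2}$. By localization and Fatou's lemma,
\begin{equation}\label{eq:Ubound}
\E U(Y_t,\widetilde Y^\eps_t)\le C\eps^{\gamma/2}+C\int_0^t\E F(Y_r)^{\gamma-2}\,\dd r\le Ct^{\gamma/2},
\end{equation}
where we used $\gamma>0$ and $d\ge2$.

Let $\mathcal W_\eps$ be the $\sigma$-algebra generated by the increments of $W$ after time $\eps$. Given $\mathcal W_\eps$, the variables $Y_t$ and $\widetilde Y^\eps_t$ are independent and identically distributed. As $\eps\downarrow0$, $\mathcal W_\eps$ increases to the $\sigma$-algebra generated by $W$. By martingale convergence, the law of $(Y_t,\widetilde Y^\eps_t)$ converges weakly on $\R^d_*\times\R^d_*$ to $\E[\mu\otimes\mu]$, where $\mu$ is the conditional law of $Y_t$ given $W$. Since $U$ is lower semicontinuous, \eqref{eq:Ubound} shows that $\E[\mu\otimes\mu]$ does not charge the diagonal. Hence $\mu$ a.s.\ has no atoms, and $Y$ is not strong. As a weak solution exists, pathwise uniqueness fails by the Yamada--Watanabe theorem.
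\end{proof}

\section{Proof of Theorem \ref{thm:root}}\label{sect:root}

We construct a $0$-homogeneous $C^1$-map $S$ with $SS^T=G$ to which Proposition \ref{prop:sync} applies. Then $\sigma:=PS$ is a root, and the theorem follows from the existence of $X^z$ and the Yamada--Watanabe theorem.

\paragraph{The root.}
Call $v$ \emph{tangential} at $y$ if $\nabla F(y)\cdot v=0$. The matrix $G-yy^T/F^2$ is nonnegative definite, and its range consists of the tangential vectors. On $\{y_d\neq0\}$ define, for $1\le k<d$,
\[
\theta_k:=\frac{y_k}{y_d},\qquad E_k:=\frac{y_d}F\Bigl(e_k-\frac{\partial_kF}F\,y\Bigr),\qquad\zeta_k(y,v):=F\,\nabla\theta_k\cdot v .
\]
The $E_k$ form a basis of the tangential vectors, and $\zeta_j(y,E_k)=\delta_{jk}$. Let $\chi$ be smooth, $0$-homogeneous, supported in $\{y_d\ne0\}$ and nonzero at $\pm e_d$. If $\sup|\chi|$ is small, then
\[
G-\frac{yy^T}{F^2}-\chi^2\sum_kE_kE_k^T
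\]
is still nonnegative definite with the same range. As its rank is constant, its nonnegative square root $R$ is $C^1$. Put $\vartheta:=y_d/|y|$. For $M\ge0$, let $S$ be the matrix formed by the blocks
\[
\frac yF,\qquad(\cos\vartheta)R,\quad(\sin\vartheta)R,\qquad\chi\cos(M\theta_k)E_k,\quad\chi\sin(M\theta_k)E_k\quad(1\le k<d).
\]
It has $4d-1$ columns, and $SS^T=G$.

Here $q=e_1$. By \eqref{eq:Bessel}, $|F(Y_t)-F(\widetilde Y_t)|$ is nonincreasing along the two-point motion. Hence $\cD:=\{(y,\tilde y)\,|\,F(y)=F(\tilde y)>0\}$ is admissible in Proposition \ref{prop:sync}.

\paragraph{Condition (b).}
We only use the two blocks containing $R$, so both points stay on their common level set of $F$. First steer $y$ to the ray through $e_d$, the only ray on which $\vartheta=1$. The control $(-\sin\vartheta(y)\,h,\ \cos\vartheta(y)\,h)$ then keeps $y$ fixed and gives
\[
\dot{\tilde y}=\sin\bigl(\vartheta(\tilde y)-1\bigr)R(\tilde y)h .
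\]
The sine does not vanish as long as $\tilde y\ne y$. So $\tilde y$ can be moved in any tangential direction, and thus arbitrarily close to $y$.

\paragraph{Condition (a).}
Write $\cA_M$ for the operator $\cA$ of this root. The cross terms of the sine and cosine columns cancel, so that
\[
\cA_M=\cA_0+M^2\chi^2\mathcal N,\qquad\mathcal NV:=\frac12\sum_k\zeta_k^2\,D_v^2V[E_k,E_k].
\]
On tangential vectors, $\mathcal N$ generates the independent geometric Brownian motions $\zeta_k(t)=\zeta_k\exp(B^k_t-t/2)$. The function $V_0(\zeta):=T^{-1}\int_0^T\E\log|\zeta(t)|\,\dd t$ differs from $\log|\zeta|$ by a smooth $0$-homogeneous function. For large $T$,
\[
\mathcal NV_0=\frac{\E\log|\zeta(T)|-\log|\zeta|}T\le-\frac12+\frac{\E\max_kB^k_T}T\le-\frac14 .
\]
Using a cutoff, choose $V\in\cV$ which equals $V_0(\zeta)-\log F$ for $y\in\supp\chi$ and tangential $v$. The function $\vartheta$ has no critical point in $\{\chi=0\}$, so $Le^{K\vartheta}>0$ there for large $K$. Subtracting a large multiple of $e^{K\vartheta}$ from $V$, we achieve $\cA_0V<0$ on $\{\chi=0\}$ without changing $\mathcal NV$. By compactness, for large $M$,
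\[
\cA_MV\le\cA_0V-\tfrac14M^2\chi^2<0\qquad\text{for all tangential }v\neq0 .
\]
Finally, on $\cD$ the direction of $\tilde y-y$ becomes tangential as $|\tilde y-y|/|y|\to0$. Thus (a) follows from the continuity of $\cA_MV$. \qed

\section{Norms without a strong solution}\label{sect:counter}

We prove Theorem \ref{thm:examples}(ii). From now on, $S=P^{-1/2}$. It suffices to find smooth even functions $H$, arbitrarily $C^2$-close to $|\cdot|^2/2$, with $\lambda_->0$.

\subsection{Oscillations as additional noise}

For a positive definite matrix $P$ and $\ell\in\R^d$, put
\[
T(P,\ell):=-\frac{\dd}{\dd c}\Big|_{c=0}(P+c\,\ell\ell^T)^{-1/2}.
\]
In an orthonormal eigenbasis of $P$, with eigenvalues $r_i^2$ and $r_i>0$,
\begin{equation}\label{eq:T}
T_{ij}=\frac{\ell_i\ell_j}{r_ir_j(r_i+r_j)} .
\end{equation}
Let $\chi$ be smooth, even and $2$-homogeneous. Let $\phi$ be even and $0$-homogeneous, and smooth with $\nabla\phi\ne0$ near $\supp\chi\subset\R^d_*$. We call
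\[
\cK_{\chi,\phi}V:=\chi^2(\nabla\phi\cdot v)^2\tr\bigl(T(P,\nabla\phi)^2D_v^2V\bigr)
\]
an \emph{elementary operator}. It is of the form \eqref{eq:vertical}.

\begin{lemma}[Oscillations]\label{lem:osc}
Let $H=Q^*$ be smooth and even, and let $\cK$ be a finite sum of elementary operators with $\lambda_-(Q,\cK)>0$. Then there are smooth even functions $\widetilde Q^*$, arbitrarily $C^2$-close to $H$, with $\lambda_-(\widetilde Q)>0$.
\end{lemma}

\begin{proof}
By induction, it suffices to remove one summand from $\cK=\cK_{\chi,\phi}+\cK'$. Choose a smooth $V\in\cV$ with $(\cG+\cK)V>0$. Put $\ell:=\nabla\phi$ and
\[
H_\delta:=H+2\delta^3\chi\cos(\phi/\delta).
\]
We mark the objects belonging to $H_\delta$ by $\delta$. For $|y|=|v|=1$, we have $P_\delta=P+O(\delta)$ and
\[
\partial_vS_\delta=\partial_vS-2\chi\sin(\phi/\delta)(\ell\cdot v)T(P,\ell)+O(\delta).
\]
Since $2\sin^2x=1-\cos2x$, it follows that
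\[
\cG_\delta V=\cG V+\cK_{\chi,\phi}V+f_1\sin(\phi/\delta)+f_2\cos(2\phi/\delta)+O(\delta).
\]
Here $f_1,f_2$ are smooth, independent of $\delta$, homogeneous of degree $-2$ in $y$ and $0$ in $v$, and vanish for $y\notin\supp\chi$. The function
\[
\psi_\delta:=\frac{\delta^2}{\ell\cdot G\ell}\Bigl(2f_1\sin(\phi/\delta)+\frac12f_2\cos(2\phi/\delta)\Bigr)
\]
satisfies $\cG_\delta\psi_\delta=-f_1\sin(\phi/\delta)-f_2\cos(2\phi/\delta)+O(\delta)$ and $\cK'_\delta\psi_\delta=O(\delta^2)$. Thus $V+\psi_\delta\in\cV$ and, for small $\delta$,
\[
(\cG_\delta+\cK'_\delta)(V+\psi_\delta)=(\cG+\cK)V+O(\delta)>0 .\qedhere
\]
\end{proof}

\subsection{The plane}

Together with Lemma \ref{lem:osc}, the next result proves Theorem \ref{thm:examples}(ii) for $d=2$.

\begin{proposition}\label{prop:plane}
For $d=2$ there are smooth even functions $H=Q^*$, arbitrarily $C^2$-close to $|\cdot|^2/2$, and sums $\cK$ of two elementary operators such that $\lambda_-(Q,\cK)>0$.
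\end{proposition}

\begin{proof}
\emph{Step 1: the norm.}
Put $\Sigma(P,\ell):=T(P,\ell)^2$ and $\rho(P,\ell):=\Sigma_{12}/\Sigma_{22}$. Consider
\[
P_{\eps,r}:=\begin{pmatrix}1&\eps\\ \eps&r^2\end{pmatrix}.
\]
Up to $O(\eps^2)$, the matrix $P_{\eps,r}^{-1/2}$ has diagonal entries $1$ and $1/r$, and off-diagonal entry $-\eps/(r(1+r))$. Since $T(P_{\eps,r},e_2)=-(2r)^{-1}\partial_rP_{\eps,r}^{-1/2}$, we find
\[
\rho(P_{\eps,r},e_2)=-\eps\,\frac{1+2r}{(1+r)^2}+O(\eps^2),\qquad\partial_r\big|_{r=1}\rho(P_{\eps,r},e_2)=\frac\eps4+O(\eps^2).
\]
Fix an arbitrarily small $\eps>0$ for which this derivative is nonzero, and put $P_0:=P_{\eps,1}$. Since $e_2$ is not an eigenvector of $P_0$, \eqref{eq:T} shows that $\Sigma(P_0,e_2)$ is positive definite.

Let $\theta:=y_2/y_1$, and let $k\in C_c^\infty((-1,2))$ satisfy $k''(0)=0$. For small $h>0$ set
\[
H(y):=\tfrac12\,y\cdot P_0y+h^3y_1^2\,k(\theta/h).
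\]
Then $P=P_0+hk''(\theta/h)e_2e_2^T+O(h^2)$. The derivative of $P$ is bounded on $\Sph^1$ uniformly in $h$, and it vanishes outside $J:=\{-h\le\theta\le2h\}$.

Let $y^0:=(1,0)$ and $y^1:=(1,h)$. Denote by $\Sigma_j$ and $\rho_j$ the values of $\Sigma(P,\nabla\theta)$ and $\rho(P,\nabla\theta)$ at $y^j$. As $\nabla\theta(y^1)=(-h,1)$, we have $\rho_1-\rho_0=(c_0+c_1k''(1))h+O(h^2)$, where $c_0,c_1$ depend only on $\eps$, and $c_1\neq0$. We fix $k$ such that
\begin{equation}\label{eq:rho}
\rho_1-\rho_0=h+O(h^2).
\end{equation}

\emph{Step 2: a test function with two kinks.}
We regard even $0$-homogeneous functions of $y$ as functions on the projective line. We parametrize this circle by the variable $s$ with $\dd s=\dd\theta/F(1,\theta)^2$. The points $y^0,y^1$ correspond to $s_0=0$ and $s_1=h+O(h^2)$. The measure $\nu$ is proportional to $\det P\,\dd s$. The divergence form of $L$ in the proof of Lemma \ref{lem:average} gives $2(\det P)F^2L=\partial_s^2$. Hence, on functions of $(s,v)$,
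\[
\cB:=2(\det P)\cA=\partial_s^2+\cB_1\partial_s+\cB_2,
\]
where $\cB_i$ contains only derivatives of order $i$ in $v$. The coefficients of $\cB_1$ and $\cB_2$ vanish outside $J$. On $J$ they are $O(|v_2|+h)$ for $|v|=1$, because $\partial_vS=(\nabla\theta\cdot v)\,\partial_\theta S$.

Let $\Phi_j(v)$ be $\frac12\log(v\cdot\Sigma_j^{-1}v)$, normalized by an additive constant so that
\[
\Phi_j(v)=\tfrac12\log\bigl(v_1^2-2\rho_jv_1v_2+\gamma_jv_2^2\bigr).
\]
Then $\tr(\Sigma_jD^2\Phi_j)=0$ and $\gamma_1-\gamma_0=O(h)$. The difference $\Xi:=\Phi_1-\Phi_0$ is $0$-homogeneous with $C^2$-norm $O(h)$. By \eqref{eq:rho},
\[
\Xi(y^0)=0,\qquad\Xi(y^1)=-h^2+O(h^3).
\]
Let $p$ and $U$ be the continuous functions on the circle which satisfy $p''=0$ and $U''=\one_J$ on both arcs between $s_0$ and $s_1$, with
\[
p(s_0)=0,\qquad p(s_1)=1,\qquad U(s_0)=U(s_1)=0 .
\]
Then $p'=O(1/h)$, and $p'$ jumps by $-1/h+O(1)$ at $s_1$. Since $J$ lies within distance $O(h)$ of the endpoints of these arcs, $U=O(h^2)$ and $U'=O(h)$. Define
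\[
\Phi(s,v):=\Phi_0(v)+p(s)\,\Xi(v)+h^{-1/2}U(s)\,\frac{v_2^2}{|v|^2}.
\]
Note that $\Phi(s_j,\cdot)=\Phi_j$. For $|v|=1$, the $v$-derivatives of $\Phi$ and $\partial_s\Phi$ are bounded uniformly in $h$. Therefore $\cB\Phi=0$ outside $J$, while on $J\setminus\{s_0,s_1\}$
\[
\cB\Phi\ge h^{-1/2}v_2^2-C(|v_2|+h)\ge-Ch^{1/2}.
\]
Let $m_j(v)$ be the jump of $\partial_s\Phi(\cdot,v)$ at $s_j$. We have obtained
\begin{equation}\label{eq:balance}
\int_{s\neq s_0,s_1}\min_v\cB\Phi\,\dd s\ge-Ch^{3/2},\qquad m_0(y^0)=0,\qquad m_1(y^1)=h+O(h^2).
\end{equation}

\emph{Step 3: adding noise at the kinks.}
The additional noise will ensure that only the values $m_j(y^j)$ of the jumps matter. Put
\[
K_j:=\bigl(\nabla\theta(y^j)\cdot v\bigr)^2\tr(\Sigma_jD_v^2).
\]
We claim that there are smooth $0$-homogeneous functions $w_j(v)$ with
\begin{equation}\label{eq:wj}
m_j(v)+K_jw_j(v)\ge m_j(y^j)-h^2\qquad\forall v\ne0 .
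\end{equation}
Choose linear coordinates in which $\Sigma_j=I$, and let $\alpha$ be the polar angle of $v$ measured from $y^j$. Then $K_jw=c\sin^2\alpha\;w''(\alpha)$, and $m_j$ is a continuous $\pi$-periodic function of $\alpha$. Take $R$ so large that $m_j+cR\sin^2\alpha\ge m_j(y^j)-h^2/2$. Solve $w_j''=R(1-\pi\varrho)$, where $\varrho$ is a mollifier at $0$ on $\R/\pi\mathbb Z$. Since $\sup(\varrho\sin^2\alpha)$ tends to zero with the width of $\varrho$, \eqref{eq:wj} follows.

Let $w(s,v)$ be smooth and $0$-homogeneous in $v$, with $w(s_j,\cdot)=w_j$. Let $\varrho_\eta$ be a mollifier of width $\eta$ in $s$ whose square root is smooth. For $M>0$, put $\cK:=\cK_{\chi_0,\theta}+\cK_{\chi_1,\theta}$, where $\chi_j$ is determined by
\[
2(\det P)F^2\chi_j^2=M\varrho_\eta(s-s_j)\qquad\text{on }\{y_1=1\}.
\]
Finally, let
\[
V:=\varrho_\eta*\Phi+M^{-1}w-\log F\in\cV .
\]
By \eqref{eq:logF}, the last term does not contribute to $\cA_\cK V$. Fix $h$ and $M$, and let $\eta\downarrow0$. Using $K_j\Phi_j=0$, we get
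\[
2(\det P)\cA_\cK V=r_\eta+M^{-1}\cB w+\sum_{j=0,1}\varrho_\eta(s-s_j)\bigl(m_j+K_jw_j+o(1)\bigr).
\]
Here $o(1)$ is uniform, $r_\eta$ is uniformly bounded, and $r_\eta(s,\cdot)\to\cB\Phi(s,\cdot)$ uniformly for all but finitely many $s$. Thus \eqref{eq:balance} and \eqref{eq:wj} yield
\[
\liminf_{\eta\downarrow0}\int\min_v\cA_\cK V\cdot2\det P\,\dd s\ge h-Ch^{3/2}-\frac{C_h}M .
\]
This is positive if we choose first $h$ small and then $M$ large. By \eqref{eq:average}, $\lambda_-(Q,\cK)>0$ for small $\eta$.
\end{proof}

\subsection{Higher dimensions}

Let $d\ge3$, and write $y=(y',y'')\in\R^2\times\R^{d-2}$. Take a planar example $H_2(y')=|y'|^2/2+K(y')$ with $\lambda_->0$ and with $K$ as small in $C^2$ as we wish. We mark its objects by the index $2$. By \eqref{eq:logF}, there is a function $\Phi(y',v')=\log|v'|+\psi(y',v')$, with $\psi$ smooth and $0$-homogeneous in each variable, such that
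\begin{equation}\label{eq:planar}
\cG_2\Phi\ge c|y'|^{-2}.
\end{equation}
The function $H_0(y):=H_2(y')+|y''|^2/2$ is not smooth on $\{y'=0\}$. Let $\xi$ be a smooth function with $\xi=0$ on $[0,1/2]$ and $\xi=1$ on $[1,\infty)$. For $0<\eps<1/2$, put
\[
\xi_\eps(y):=\xi\Bigl(\frac{|y'|}{\eps|y|}\Bigr),\qquad H_\eps(y):=\frac{|y|^2}2+\xi_\eps(y)K(y').
\]
This function is smooth and even, and it equals $H_0$ on $O_\eps:=\{|y'|>\eps|y|\}$. On $\Sph^{d-1}$ we have $|D^2H_\eps-I|\le C\|K\|_{C^2}$ and $|D^3H_\eps|\le C/\eps$. Here and below, constants do not depend on $\eps$. In particular, the densities of the measures $\nu$ are bounded above and below uniformly in $\eps$. We also fix
\[
\cK:=\sum_{j=3}^d\cK_{\chi,\phi_j},\qquad\phi_j:=\frac{y_2+y_j}{y_1},
\]
where $\chi(e_1)\neq0$ and $\chi$ is supported in $\{|y_1|>|y|/2\}$. In view of Lemma \ref{lem:osc}, the next result completes the proof of Theorem \ref{thm:examples}(ii).

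\begin{proposition}
We have $\lambda_-(H_\eps^*,\cK)\to\infty$ as $\eps\downarrow0$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to an occupation integral.} The function
\[
V(y,v):=\tfrac14\log\bigl(e^{4\xi_\eps\psi}|v'|^4+|v''|^4\bigr)-\log|y|
\]
belongs to $\cV$. Outside $O_\eps$ we have $|\cA_\cK V|\le C\eps^{-2}$, and this set has $\nu$-measure $O(\eps^2)$. On $O_\eps$ we have $\cG=\cG_2+\frac12\Delta_{y''}$ and $|F^2\cK V|\le C$. There, for fixed $v''$, the function $V+\log|y|$ is a convex function of $\Phi$ with slope $e^{4\Phi}/(e^{4\Phi}+|v''|^4)$. So \eqref{eq:planar} gives
\[
\cA_\cK V\ge cg-C\quad\text{on }O_\eps,\qquad g:=\frac{|y|^2}{|y'|^2}\,\frac{e^{4\Phi}}{e^{4\Phi}+|v''|^4},
\]
where $g:=0$ if $v'=0$. Let $(Y_t,v_t)$ be the diffusion generated by $\cA_\cK$, let $\tau_\eps$ be the exit time of $Y$ from $O_\eps$, and put
\[
u_\eps(y,v):=\E_{y,v}\int_0^{\tau_\eps}e^{-t}g(Y_t,v_t)\,\dd t .
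\]
For every invariant measure $\pi$ we then have
\begin{equation}\label{eq:ueps}
\int\cA_\cK V\,\dd\pi\ge c\int_{O_\eps}g\,\dd\pi-C\ge c\int u_\eps\,\dd\pi-C .
\end{equation}
Up to $\tau_\eps$, the diffusion is the one associated with $H_0$. Hence the lower semicontinuous functions $u_\eps$ increase to a limit $u_0$ as $\eps\downarrow0$. We claim that $u_0=\infty$ on $\{y'\ne0\}$. Granting this, Dini's argument shows that $u_\eps\to\infty$ uniformly on $\{|y'|\ge|y|/2\}$. The $\pi$-measure of this set is bounded below, so the proposition follows from \eqref{eq:ueps} and Lemma \ref{lem:average}.

\emph{Step 2: the claim on $\mathcal U:=\{v'\ne0,\ 0<|y'|<|y''|/10\}$.}
Normalize $|y''|=1$ and consider the diffusion generated by $\cG+\cK$ for $H_0$. Let $\tau$ be the first time at which $t=1$, or $F_2(Y'_t)=1/5$, or $|Y''_t-y''|=1/2$. Up to $\tau$, the process $Y$ stays outside $\supp\chi$, and the time change by $F^2$ is bounded above and below. Thus it suffices to prove $\E\int_0^\tau g\,\dd t=\infty$.

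Up to $\tau$, the component $v''$ is constant, $F_2(Y')$ is a two-dimensional Bessel process, and $Y''$ is an independent Brownian motion. For $t\in[1/2,1]$, planar Brownian motion killed on leaving a disc has a density that is bounded below near the center. Since $|x|^{-2}$ is not locally integrable in the plane,
\[
\E\int_0^\tau|Y'_t|^{-2}\,\dd t=\infty .
\]
On the other hand, \eqref{eq:planar} implies $\cG_2e^{-p\Phi}\le-c_pe^{-p\Phi}|y'|^{-2}$ with $c_p>0$ for small $p>0$. Therefore
\[
\E\int_0^\tau\one_{\{\Phi(Y'_t,v'_t)\le0\}}|Y'_t|^{-2}\,\dd t<\infty .
\]
Up to $\tau$ we have $g\ge c\,(1+|v''|^4)^{-1}|Y'|^{-2}$ whenever $\Phi>0$. Hence $u_0=\infty$ on $\mathcal U$.

\emph{Step 3: reaching $\mathcal U$.}
By Lemma \ref{lem:support} and the Markov property, it remains to steer any $(y,v)$ into $\mathcal U$ within the connected set $\{y'\ne0\}$. Under the controls belonging to $\cG$, the point $y$ can follow any smooth path, $v''$ is constant, and $v'$ solves a linear ODE. This settles the case $v'\ne0$.

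If $v'=0$, first steer $y$ to $e_1$, and choose $j\ge3$ with $v_j\ne0$. With $\ell:=\nabla\phi_j(e_1)=e_2+e_j$, the controls belonging to $\cK_{\chi,\phi_j}$ move $v$ in the directions $(\ell\cdot v)T(P,\ell)h$. Here $\ell\cdot v=v_j\neq0$. Since $P$ is block diagonal, the upper left block of $T(P,\ell)$ is $T(P_2,e_2)\neq0$. So we can make $v'$ nonzero.
\end{proof}

\section{Examples of norms with a strong solution}\label{sect:examples}

We prove Theorem \ref{thm:examples}(i). For the Euclidean norm, $\cA\log(|v|/|y|)=-(d-2)/2$. Case (a) therefore follows from the stability of the condition $\lambda_+<0$.

\subsection{Randers norms}

We use the following bound, which does not depend on the Euclidean structure used to define the symmetric root.

\begin{proposition}[An affine invariant bound]\label{prop:affine}
Let $Q$ be smooth, $\omega:=\log\det P$, and
\[
\kappa(y):=\max_{v\ne0}\frac{F^2\bigl(\partial_v^2\omega-\frac1{2d}(\partial_v\omega)^2\bigr)}{v\cdot Pv}.
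\]
Then $\lambda_+(Q)\le\frac14\int\kappa\,\dd\nu-\frac{d-2}2$. The right-hand side is invariant under linear changes of coordinates.
\end{proposition}

\begin{proof}
Denote $\partial_v$ by a dot, and put $K:=S^{-1}\dot S$. Then $S\dot PS=-(K+K^T)$, $\tr K=-\dot\omega/2$ and $\ddot\omega=\tr(G\ddot P)-|K+K^T|^2$. By the symmetry of the derivatives of $H$,
\begin{align*}
\cG(v\cdot Pv)&=\tfrac12\tr(G\ddot P)+2\tr(S\dot P\dot S)+\tr(\dot SP\dot S)\\
&=\tfrac12\ddot\omega+\tfrac12|K+K^T|^2-2\tr\bigl((K+K^T)K\bigr)+|K|^2=\tfrac12\ddot\omega-\tr(K^2).
\end{align*}
The matrix $K$ is similar to a symmetric matrix, so $\tr(K^2)\ge(\tr K)^2/d=\dot\omega^2/(4d)$. For $V:=\frac12\log(v\cdot Pv)-\log F$, the concavity of the logarithm and \eqref{eq:logF} give $\cA V\le\kappa/4-(d-2)/2$. Now apply \eqref{eq:average}. The invariance holds because $\kappa$ is $0$-homogeneous and $\nu$ is the normalized radial projection of $\one_{\{F<1\}}\det P\,\dd y$.
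\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)(b)]
We may assume $a\ne0$. The dual of $|x|+a\cdot x$ is
\[
F(y)=\frac{\sqrt{(1-|a|^2)|y|^2+(a\cdot y)^2}-a\cdot y}{1-|a|^2}.
\]
To compute $\int\kappa\,\dd\nu$, we may therefore change coordinates so that $F(y)=|y|+b\cdot y$ with $|b|=|a|$. Then $\det P=(F/|y|)^{d+1}$, see \cite[Chapter 11]{BCS}. For $|y|=1$, put
\[
t:=b\cdot y,\qquad r^2:=\frac{|a|^2-t^2}{1+t}\le1-t .
\]
The measure $\nu$ has density $F=1+t$ with respect to the uniform probability measure.

Write $v=(v\cdot y)y+\sqrt F\,\zeta$ with $\zeta\perp y$, and put $\zeta_0:=\partial_vF/F$. Let $\zeta_1$ be the component of $\zeta$ in the direction of $b-ty$. Then $\zeta_0=v\cdot y+r\zeta_1$, and
\[
\frac{v\cdot Pv}{F^2}=\zeta_0^2+|\zeta|^2,\qquad\frac{\partial_v\omega}{d+1}=r\zeta_1,\qquad\frac{\partial_v^2\omega}{d+1}=-t|\zeta|^2-2r\zeta_0\zeta_1+r^2\zeta_1^2 .
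\]
With $\gamma:=(d-1)/(2d)$ and $m:=\gamma r^2-t$, it follows that
\[
\frac\kappa{d+1}=\frac m2+\sqrt{\frac{m^2}4+r^2}.
\]
We have $\int t\,\dd\nu=\int t^2\,\dd\nu=|a|^2/d$ and $\int tr^2\,\dd\nu=0$. Moreover,
\[
\int r^4\,\dd\nu\le\int(1-t)r^2\,\dd\nu=\int r^2\,\dd\nu=\frac{d-1}d|a|^2 .
\]
Jensen's inequality now gives
\begin{equation}\label{eq:Randers}
\frac1{d+1}\int\kappa\,\dd\nu\le|a|^2\,\frac{\gamma(d-1)-1}{2d}+|a|\sqrt{\frac{1+(4+\gamma^2)(d-1)}{4d}}.
\end{equation}
By Proposition \ref{prop:affine}, we need the right-hand side to be less than $2(d-2)/(d+1)$.

For $d\in\{3,4,5\}$, the coefficient of $|a|^2$ is at most $0.06$, and the radicand is at most $0.882<0.94^2$. So the right-hand side of \eqref{eq:Randers} is less than $|a|$, which suffices. For $d\ge6$, the bounds $\gamma\le1/2$, $|a|\le1$ and $\sqrt x\le(1+x)/2$ show that it is at most $(41d-37)/(32d)$. This is less than $2(d-2)/(d+1)$, because $23d^2-132d+37>0$.
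\end{proof}

\subsection{Deformations of the Euclidean plane}

For the Euclidean plane, both exponents vanish. We therefore have to determine the sign of the leading correction.

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)(c)]
\emph{Step 1: averaging.} For $y\in\Sph^1$, let $n=(\cos\vartheta,\sin\vartheta)$ be the rotation of $y$ by $\pi/2$. Since $D^3Q_\eps(y)$ is symmetric and annihilates $y$, the limit of $\eps^{-m}D^3Q_\eps$ is $k(\vartheta)\,n^{\otimes3}$ with a continuous function $k\not\equiv0$. Hence, uniformly for $|y|=|v|=1$,
\[
S_\eps\to I,\qquad\eps^{-m}\partial_vS_\eps\to\tfrac12k\,(n\cdot v)\,nn^T .
\]
Let $\alpha$ be the polar angle of $v$, and let $\Phi(v):=\log|v|+\psi(\alpha)$ with a smooth $\pi$-periodic function $\psi$. Put $w:=\frac18k^2(n\cdot v)^2\partial_n^2\Phi$, let $\bar w$ be its mean over $\vartheta$, and let $E$ be the periodic mean zero solution to $\frac12\partial_\vartheta^2E=\bar w-w$. Then
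\[
\cA\bigl(\Phi-\log F+\eps^{2m}E\bigr)=\eps^{2m}\bigl(\bar w+o(1)\bigr).
\]
It remains to choose $\psi$ such that $\bar w<0$.

\emph{Step 2: an integral inequality.}
Write $\langle\cdot\rangle$ for the mean with respect to the probability measure proportional to $k^2\,\dd\vartheta$. With $\varphi:=\vartheta-\alpha$, define the functions of $\alpha$
\[
a_{11}:=\langle\cos^4\varphi\rangle,\qquad a_{12}:=\langle\cos^3\varphi\sin\varphi\rangle,\qquad a_{22}:=\langle\cos^2\varphi\sin^2\varphi\rangle>0 .
\]
In polar coordinates, $\bar w$ is a positive multiple of $a_{22}\psi''-2a_{12}\psi'+a_{22}-a_{11}$. We have $4a_{12}=\langle\sin2\varphi\rangle-a_{22}'$. The shift $\alpha\mapsto\alpha+\pi/2$ preserves $a_{22}$ and changes the sign of $\langle\sin2\varphi\rangle$. So $a_{12}/a_{22}$ has mean zero, and there is a positive $\pi$-periodic function $g$ with $g'/g=-a_{12}/a_{22}$. Put
\[
\Gamma:=\sqrt{a_{11}a_{22}-a_{12}^2},\qquad\rho:=\Gamma/a_{22}.
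\]
Then $g^2\bar w/a_{22}$ is a positive multiple of $(g^2\psi')'+g^2-g'^2-\rho^2g^2$. We can choose $\psi$ so that this function is constant. Thus it suffices to prove
\begin{equation}\label{eq:Wirtinger}
\int_0^\pi g^2\,\dd\alpha<\int_0^\pi(g'^2+\rho^2g^2)\,\dd\alpha .
\end{equation}

\emph{Step 3: proof of \eqref{eq:Wirtinger}.}
Let $\tilde\varphi$ be an independent copy of $\varphi$. By the Cauchy--Binet formula, $\sqrt2\,\Gamma(\alpha)$ and $\sqrt2\,\Gamma(\alpha+\pi/2)$ are the $L^2$-norms of
\[
\cos\varphi\cos\tilde\varphi\,\sin(\varphi-\tilde\varphi)\qquad\text{and}\qquad\sin\varphi\sin\tilde\varphi\,\sin(\varphi-\tilde\varphi).
\]
These functions are not proportional on any open set, and their sum is $\frac12\sin2(\varphi-\tilde\varphi)$. With $\mu:=|\langle e^{4i\vartheta}\rangle|<1$, the triangle inequality gives
\[
\Gamma(\alpha)+\Gamma(\alpha+\pi/2)>\tfrac14\sqrt{1-\mu^2}.
\]
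Since $8a_{22}=1-\mu\cos4(\alpha-\alpha_0)$ for some $\alpha_0$, we have $\int_0^{\pi/2}a_{22}^{-1}\,\dd\alpha=4\pi/\sqrt{1-\mu^2}$. Hence $\int_0^\pi\rho\,\dd\alpha>\pi$.

Let $\Omega$ be a primitive of $\pi\rho/\int_0^\pi\rho\,\dd\alpha$, so that $0\le\Omega'<\rho$. The function $ge^{i\Omega}$ changes sign under $\alpha\mapsto\alpha+\pi$, so it has only odd Fourier modes. Wirtinger's inequality gives $\int_0^\pi g^2\,\dd\alpha\le\int_0^\pi(g'^2+\Omega'^2g^2)\,\dd\alpha$, and \eqref{eq:Wirtinger} follows.
\end{proof}

\end{document}
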